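\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\ket}[1]{\lvert #1 \rangle}
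\newcommand{\la}{\lambda}

\begin{document}
\title[Equivalence of Stabilizer Codes]{Local Unitary Equivalence of Stabilizer Codes over Prime Fields and Frobenius Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct stabilizer states of $p$-level systems that are related by a local unitary, although their codes are not monomially equivalent, nor even isometric. Thus the LU--LC conjecture, known to be false for qubits, is false in every prime dimension. For odd $p$, the least length $N(p)$ of a counterexample satisfies $p+3\le N(p)\le 8(p+1)(\log_2p+3)$ and $N(p)/p\to\infty$. The examples come from plane configurations over $\F_p$ that do not lift to $\Z/p^2\Z$. They carry over to every finite commutative Frobenius ring.
\end{abstract}

\keywords{Code equivalence, extension theorem, stabilizer code, LU--LC conjecture, Frobenius ring}

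\maketitle

\section{Introduction}
MacWilliams \cite{MacW} proved that a linear Hamming isometry between two codes over a finite field is the restriction of a monomial transformation. Her extension theorem reconciles the two natural meanings of equivalence for codes, one intrinsic and one referring to the ambient space. Wood \cite{Wood} carried the theorem over to finite Frobenius rings. Gnilke, Greferath, Honold, Wood and Zumbr\"agel \cite{GGHWZ} obtained it for a large class of weights on Frobenius bimodules.

Quantum coding brings in a third meaning. A stabilizer state of $n$ qudits of dimension $p$ is described by a self-dual code over the alphabet $\F_p^2$. Symplectic changes of basis in the coordinates of the code correspond to local Clifford (LC) operations on the state. Physically, however, two states are interchangeable as soon as they are related by any local unitary (LU) operation. \emph{Is every such equivalence visible in the codes?} The assertion that LU equivalence implies LC equivalence is the \emph{LU--LC conjecture}, posed for qubits in \cite[Problem~28]{KW}. Pllaha \cite{Pllaha} brought it into the study of the extension problem. The extension theorem itself fails for stabilizer codes; see \cite{Pllaha} and \cite{Mahmoud}.

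For qubits, that is, for $p=2$, the situation is well understood. Building on work of Rains \cite{Rains}, Van den Nest, Dehaene and De Moor \cite{VDD} proved the conjecture for a large class of states. Gross and Van den Nest \cite{GV} and Zeng, Cross and Chuang \cite{ZCC} reduced it to diagonal unitaries. Ji, Chen, Wei and Ying \cite{JCWY} then found counterexamples of lengths $27$ and $35$ by computer. Claudet and Perdrix \cite{CP} described the LU classes, and Claudet \cite{Claudet} showed that $27$ is the least possible length. For $p>2$, restrictions on the local unitaries were obtained in \cite{CCCZC}, but we know of no earlier counterexample.

This paper answers the question for every prime. The conjecture is always false, and LU equivalence does not even imply that the codes are isometric. For odd $p$ we also describe the LU classes, and we determine the least length $N(p)$ of a counterexample to within a logarithmic factor:
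\[ p+3\le N(p)\le 8(p+1)(\log_2p+3), \qquad N(p)/p\longrightarrow\infty . \]

The problem reduces to asking which quadratic forms on a code are sums of weights, one for each coordinate, with values in $\R/\Z$. As in \cite{GGHWZ}, such an identity survives correlation with any element of the semigroup ring of the scalars. With $p$-adic coefficients, a single idempotent turns every weight into a multiple of the squared Teichm\"uller character. What remains is a question about lifting from $\F_p$ to $\Z/p^2\Z$. A configuration of points and lines that does not lift produces a counterexample. In the other direction, a counterexample of length $O(p)$ would be carried by a bounded number of lines, and these lift when $p$ is large.

The paper is arranged as follows. Section~\ref{sec:prelims} fixes notation and reduces the problem to diagonal unitaries. Section~\ref{sec:comp} contains the computations with weights. The main results are assembled in Section~\ref{sec:main}, and Section~\ref{sec:example} works out the cases $p=3$ and $p=2$. Frobenius rings are treated in Section~\ref{sec:other}.

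\section{Preliminaries}\label{sec:prelims}
Let $p$ be a prime and $\zeta=\exp(2\pi\sqrt{-1}/p)$. Put $\T=\R/\Z$, so that $t/p\in\T$ is defined for $t\in\F_p$. We write a word $a\in(\F_p^2)^n$ as $(x,z)$ with $x,z\in\F_p^n$. Its \emph{weight} is the number of $i$ with $a_i=(x_i,z_i)\ne0$. Duals of codes in $(\F_p^2)^n$ refer to the symplectic form $\langle a,a'\rangle=z\cdot x'-z'\cdot x$. A \emph{monomial transformation} permutes the coordinates and applies an element of $\GL_2(\F_p)$ in each of them. Two codes are \emph{isometric} if there is a weight-preserving linear isomorphism between them.

The space $(\C^p)^{\otimes n}$ has the orthonormal basis $\ket{u}$, $u\in\F_p^n$. The \emph{Weyl operators} $W(x,z)\ket u=\zeta^{z\cdot u}\ket{u+x}$ form an orthogonal basis of the operators on this space. A \emph{state} is a nonzero vector $\psi$, taken up to scalars. The set $L(\psi)$ of all $a$ such that $\psi$ is an eigenvector of $W(a)$ is a self-orthogonal linear code. If it is self-dual, $\psi$ is a \emph{stabilizer state}. A unitary on $\C^p$ is \emph{Clifford} if conjugation by it permutes the Weyl operators up to scalars.

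The following facts are standard \cite{AK,HDD}. Two stabilizer states with the same code differ by a Weyl operator. The orthogonal projection onto a stabilizer state $\psi$ is
\begin{equation}\label{eq:proj}
\rho=p^{-n}\sum_{a\in L(\psi)}\theta(a)W(a),\qquad \size{\theta(a)}=1 .
\end{equation}
The maps of $\F_p^2$ induced by Clifford unitaries are exactly the elements of $\SL_2(\F_p)$.

\begin{defn}
Two stabilizer states are \emph{LU-equivalent} if one is the image of the other under a tensor product $U_1\otimes\dots\otimes U_n$ of unitaries. They are \emph{LC-equivalent} if the $U_i$ can be chosen Clifford. We denote by $N(p)$ the least $n$ for which these two relations differ.
\end{defn}

LC-equivalent states have monomially equivalent, hence isometric, codes.

Let $C\subseteq\F_p^n$ be a linear code and $Q$ a quadratic form on $C$, with polar form $B_Q(c,c')=Q(c+c')-Q(c)-Q(c')$. Define
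\[ \psi(C,Q)=\sum_{c\in C}\zeta^{Q(c)}\ket c . \]

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item $\psi(C,Q)$ is a stabilizer state, with code
\[ L(C,Q)=\{(x,z): x\in C,\ z\cdot c=B_Q(x,c)\text{ for all }c\in C\}. \]
\item If $p$ is odd, every self-dual code is of this form.
\item If $Q'(c)-Q(c)=\sum_i\beta_ic_i^2$ on $C$, then $\psi(C,Q)$ and $\psi(C,Q')$ are LC-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
The state is an eigenvector of $W(x,z)$ exactly when $x\in C$ and $Q(c)+z\cdot c-Q(c+x)$ is constant on $C$. This gives (1). For (2), let $C$ be the set of $x$-parts of the words of a self-dual code $L$. Then $(0,z)\in L$ if and only if $z\in C^\perp$. Hence $B(x,c)=z\cdot c$, for $(x,z)\in L$ and $c\in C$, is a well-defined symmetric bilinear form on $C$, and we take $Q(c)=B(c,c)/2$. Part (3) holds because $\ket u\mapsto\zeta^{\beta u^2}\ket u$ is Clifford.
\end{proof}

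The next result is the analogue for odd $p$ of the reduction in \cite{GV,ZCC}. Its proof uses minimal supports as in \cite{Rains,VDD,CCCZC}. The treatment of the permutations begins as in Ball and Dixon \cite{BD}.

\begin{proposition}\label{prop:diag}
Let $p$ be odd, and let $\psi,\psi'$ be LU-equivalent stabilizer states. Then they are LC-equivalent to states $\psi(C,Q)$ and $\psi(C,Q')$, respectively, such that for some functions $g_i:\F_p\to\T$,
\[ (Q'(c)-Q(c))/p=\sum_{i=1}^n g_i(c_i),\qquad c\in C . \]
\end{proposition}

\begin{proof}
Let $\psi'=(U_1\otimes\dots\otimes U_n)\psi$, and let $L,L'$ be the two codes. If $\psi$ is a tensor product across a partition of the coordinates, then so is $\psi'$, and the factors can be treated separately. Assume therefore that $\psi$ and $\psi'$ do not factor. For $n\ge2$ the codes then have no word of weight one, because a nonscalar Weyl operator on $\C^p$ has simple eigenvalues. For $n=1$ each code is a line, and for $n=2$ each is the graph of a map of determinant $-1$. In both cases the states are LC-equivalent. So let $n\ge3$.

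For a set $J$ of coordinates, let $L_J$ be the subcode supported in $J$. By \eqref{eq:proj}, the partial trace of $\rho$ over the other coordinates is
\[ \rho_J=p^{-\size J}\sum_{a\in L_J}\theta(a)W(a). \]
It is conjugate to $\rho_J'$ under $\bigotimes_{j\in J}U_j$. Comparing the traces of the squares gives $\size{L_J}=\size{L'_J}$.

Fix $i$. Choose $J\ni i$ minimal such that $L_J$ has nonzero projection to coordinate $i$. This projection has dimension $\dim L_J-\dim L_{J\setminus i}$, which is $1$ or $2$ and is the same for $L'$.

Suppose the dimension is $1$. After Clifford operations at $i$, both projections are $0\times\F_p$. The operators $\tr_{J\setminus i}((1\otimes Y)\rho_J)$, with $Y$ arbitrary, then span the algebra of diagonal matrices, and likewise for $\rho'_J$. So $U_i$ normalizes this algebra. It is therefore a permutation matrix times a diagonal matrix.

Suppose the dimension is $2$. For $j\in J\setminus i$, minimality gives $L_{J\setminus j}\subseteq L_{J\setminus i}$. The first subcode has codimension at most $2$ in $L_J$, so the two are equal. Hence $L_{J\setminus i}=0$, and $L_J$ projects bijectively onto $\F_p^2$ in each coordinate of $J$. The same holds for $L'$. Since $\psi$ does not factor, $\size J\ge3$. Let $j\in J\setminus i$, and let $Y$ be a traceless operator at $i$. Regard $\tr_i((Y\otimes1)\rho_J)$ as a tensor in two factors, belonging to $j$ and to $J\setminus\{i,j\}$. Its rank is the number of nonzero $a\in L_J$ with $\tr(YW(a_i))\ne0$. This number is $1$ exactly when $Y$ is a nonzero multiple of a Weyl operator. Thus $U_i$ is Clifford, and we absorb it into $\psi$.

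Now every $U_i$ sends $\ket u$ to a multiple of $\ket{\pi_i(u)}$, for a permutation $\pi_i$ of $\F_p$. By Lemma~\ref{lem:normal} we may apply Weyl operators so that $\psi=\psi(C,Q)$ and $\psi'=\psi(C',Q')$. Then $\pi=(\pi_1,\dots,\pi_n)$ maps $C$ onto $C'$. Composing with $W(a)$ for a suitable $a\in L'$, we arrange that $\pi(0)=0$. Comparing coefficients gives functions $g_i$ with
\begin{equation}\label{eq:withpi}
(Q'(\pi c)-Q(c))/p=\sum_i g_i(c_i),\qquad c\in C .
\end{equation}
No coordinate vanishes on $C$ or on $C'$, as the states do not factor. Scalings of coordinates are Clifford operations. If $\dim C=1$, we scale so that $C'=C$, and then $Q'-Q$ is a multiple of $c_1^2$, as required. If $\dim C\ge2$, it suffices to show that each $\pi_i$ is linear.

Since $\pi$ preserves the sizes of projections, the same sets of coordinate functionals are linearly dependent on $C$ and on $C'$. Suppose $i$ belongs to a minimal dependent set with at least three elements $i,j,k$. After scaling, both codes project on this set onto the words with sum zero. Hence $\pi_i(u)+\pi_j(v)+\pi_k(-u-v)=0$ for all $u,v$. Setting $u=0$ and $v=0$ in turn shows that $\pi_i=\pi_j$ and that $\pi_i$ is additive.

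Otherwise, let $I$ be the set of coordinates proportional to coordinate $i$ on $C$. There are words $e\in C$ and $e'\in C'$ with support $I$ and $e_i=e'_i=1$, and $C=\F_pe\oplus C_1$, where $C_1$ vanishes on $I$. For $c\in C_1$ we have $\pi(ue+c)=\pi_i(u)e'+\pi c$. Take the alternating sum of \eqref{eq:withpi} at $ue+c$, $ue$, $c$ and $0$. The right sides cancel, leaving
\[ \pi_i(u)\,B_{Q'}(e',\pi c)=u\,B_Q(e,c). \]
Since $\psi$ does not factor, $B_Q(e,c)\ne0$ for some $c\in C_1$. Thus $\pi_i$ is linear.
\end{proof}

\section{Computations with Circle-Valued Weights}\label{sec:comp}
Let $V$ be a finite-dimensional $\F_p$-space, $Q$ a quadratic form on $V$, and $\la_1,\dots,\la_n\in V^*$. This section studies the equation
\begin{equation}\label{eq:main}
Q(v)/p=\sum_{i=1}^n g_i(\la_i(v)),\qquad v\in V,
\end{equation}
in unknown weights $g_i:\F_p\to\T$. It has a solution whenever $Q$ is a linear combination of the $\la_i^2$. We first show that the converse holds for small $n$, and then that it fails for somewhat larger $n$.

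Let $\Z_p$ be the ring of $p$-adic integers. The subgroup $\T_p=\Z[1/p]/\Z$ of $\T$ is a $\Z_p$-module. Let $[u]\in\Z_p$ be the Teichm\"uller representative of $u\in\F_p$, so that $[uv]=[u][v]$ and $[u]\equiv u\pmod p$. For a function $F$ on $V$, put $\Delta_uF(v)=F(v+u)-F(v)$.

\begin{lemma}\label{lem:teich}
Let $p$ be odd. If \eqref{eq:main} has a solution, it has one of the form $g_i(u)=a_i[u]^2$ with $a_i\in\T_p$.
\end{lemma}

\begin{proof}
The divisible group $\T_p$ is a direct summand of $\T$, so we may assume that the $g_i$ take values in $\T_p$. We may also assume $g_i(0)=0$. Following \cite[Proposition~4.1]{GGHWZ}, we use the correlation
\[ (g\circledast\varepsilon)(u)=\sum_{t\ne0}\varepsilon(t)g(tu),\qquad \varepsilon(t)=\frac{[t]^{-2}}{p-1}\in\Z_p . \]
Since $Q(tv)=t^2Q(v)$, the weights $g_i\circledast\varepsilon$ again solve \eqref{eq:main}. A change of variable shows that $(g_i\circledast\varepsilon)(u)=[u]^2(g_i\circledast\varepsilon)(1)$.
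\end{proof}

\begin{lemma}\label{lem:diff}
Let $p$ be odd, $j\ge1$, and $D=2+(j-1)(p-1)$. For $\la\in V^*$ and $u_1,\dots,u_D\in V$,
\[ \Delta_{u_1}\cdots\Delta_{u_D}[\la]^2\equiv2(-p)^{j-1}\la(u_1)\cdots\la(u_D)\pmod{p^j}. \]
\end{lemma}

\begin{proof}
We may take $V=\F_p$ and $\la(u)=u$. Write $\Delta=\Delta_1$. Expanding $(1+\Delta)^p=1$ gives $\Delta^p=-p\Delta h(\Delta)$, where $h$ is an integer polynomial with $h(0)=1$. Hence $\Delta^D=(-p)^{j-1}h(\Delta)^{j-1}\Delta^2$. Also $\Delta_c=\Delta h_c(\Delta)$, where $h_c$ is an integer polynomial with $h_c(0)\equiv c \pmod p$. Finally, $\Delta^2[u]^2$ is congruent to the constant $2$ modulo $p$.
\end{proof}

Call a set $\Gamma$ of points of a projective space \emph{dependent in degree $d$} if, after representatives are chosen, there are scalars $b_\la$, not all zero, with $\sum_{\la\in\Gamma}b_\la F(\la)=0$ for all forms $F$ of degree $d$. Multiplying the $b_\la$ by the values of a form of degree $e\le d$ gives a relation in degree $d-e$. In particular, dependence passes to lower degrees. The next lemma is a statement of Cayley--Bacharach type; compare \cite{EP}.

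\begin{lemma}\label{lem:rich}
Fix a positive integer $K$. The following holds for all sufficiently large $p$. If a set $\Gamma$ of at most $Kp$ points of a projective space over $\F_p$, of any dimension, is dependent in some degree $d\ge0.9p$, then $\Gamma$ has at least $p/2$ collinear points.
\end{lemma}

\begin{proof}
Fix a relation, and a point $\la_0$ with $b_{\la_0}\ne0$. Map the underlying vector space to $\F_p^3$ by a uniformly random linear map. With probability $1-O(K/p)$, no point of $\Gamma$ maps to zero and no other point has the same image as $\la_0$. An independent triple becomes dependent with probability at most $2/p$. By Markov's inequality we can choose a map that has the first property and makes at most $4K^3p^2$ ordered independent triples of $\Gamma$ dependent. The image $\overline\Gamma$ in the plane is then dependent in degree $d$.

By a dimension count, a nonzero form of degree $h\le\sqrt{2Kp}$ vanishes on $\overline\Gamma$. Factor it over $\overline{\F}_p$, and multiply the relation by the irreducible factors one at a time. The last nonzero relation so obtained has degree $d'\ge d-h$ and is supported on an irreducible curve $G=0$ of degree $e\le h$. Let $m$ be the number of points of $\overline\Gamma$ on this curve.

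Put $s=\lceil m/e\rceil+e$. The forms of degree $s$ modulo $G$ make up a space of dimension $e(2s+3-e)/2>m$. So the $m$ points lie in a complete intersection of type $(e,s)$. Such a scheme imposes independent conditions on forms of every degree at least $e+s-2$. Therefore $d'<m/e+2e$, and
\[ m>e(d'-2e)>0.8\,ep \]
for large $p$. As $m\le Kp$, we get $e\le2K$. Since $m>e^2$, B\'ezout's theorem shows that the curve equals its Frobenius conjugate, so it is defined over $\F_p$. The Weil bound for absolutely irreducible plane curves \cite{AP} gives $m\le p+1+(e-1)(e-2)\sqrt p$. Hence $e=1$ for large $p$.

Choose a preimage in $\Gamma$ of each of these $m>0.8p$ collinear points. Some pair of the preimages forms an independent triple with at most $4K^3p^2/(m(m-1))\le7K^3$ of the others. The line through this pair contains at least $m-7K^3\ge p/2$ points of $\Gamma$.
\end{proof}

The next lemma is where lifting to characteristic zero enters. We use Grothendieck's generic freeness theorem \cite[Theorem~14.4]{Eis}: if $A$ is a noetherian domain and $\MM$ is a finitely generated graded $A[X_1,\dots,X_r]$-module, then there is a nonzero $f\in A$ such that every graded piece of $\MM[f^{-1}]$ is free over $A[f^{-1}]$.

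\begin{lemma}\label{lem:lift}
Fix $s$. The following holds for all sufficiently large $p$. Let $E_1,\dots,E_s\subseteq V^*$ be $2$-dimensional subspaces. Suppose $Q/p=F_1+\dots+F_s$, where $F_k:V\to\T_p$ depends only on the values of the forms in $E_k$. Then $Q$ is a linear combination of squares of forms in $E_1\cup\dots\cup E_s$.
\end{lemma}

\begin{proof}
Passing to a quotient of $V$, we may assume that the $E_k$ span $V^*$. Thus $V=\F_p^r$ with $r\le2s$. Identify $u\in V$ with the linear polynomial $u(X)=\sum_\alpha u_\alpha X_\alpha$ on $V^*$. Let $X_\alpha$ act on functions on $V$ as the difference operator along the $\alpha$th basis vector. A homogeneous quadratic polynomial $\Theta(X)$ then sends each quadratic form on $V$ to a constant, and it sends $\la^2$ to $2\Theta(\la)$. This pairing is perfect for odd $p$.

Suppose the conclusion fails. Then some $\Theta$ vanishes on every $E_k$ and satisfies $\Theta Q\ne0$. Let $u_{k1},\dots,u_{k,r-2}$ be a basis of the annihilator of $E_k$ in $V$. There are linear polynomials $w_{kl}$ with
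\begin{equation}\label{eq:theta}
\Theta=\sum_l u_{kl}w_{kl},\qquad k=1,\dots,s .
\end{equation}

We first lift these data. Let $A$ be the ring generated over $\Z$ by indeterminate coefficients of $\Theta$, the $u_{kl}$ and the $w_{kl}$, subject to \eqref{eq:theta}. It depends only on $r$ and $s$. Write $I=(X_1,\dots,X_r)$. Let $\MM$ be the quotient of the free $A[X]$-module with basis $e_1,\dots,e_s$ by the submodule generated by all $u_{kl}e_k$ and by $I^3(e_1+\dots+e_s)$. By generic freeness, generic smoothness and noetherian induction, $\Spec A$ is a finite union of integral, locally closed affine subschemes with two properties. Over each of them the graded pieces of $\MM$ are free, and each of them either has positive characteristic or is smooth over $\Z$. Exclude the finitely many positive characteristics that occur. Our $\F_p$-point of $\Spec A$ then lies on a smooth stratum, and by Hensel's lemma it lifts to a $\Z_p$-point of that stratum. From now on $\Theta,u_{kl},w_{kl}$ denote these lifts, and $\MM$ denotes the corresponding $\Z_p[X]$-module. Its graded pieces $\MM_h$ are free over $\Z_p$.

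Choose $d\ge3$ so that $I^d$ annihilates every $F_k$. This is possible because $X_\alpha^p$ acts as a multiple of $p$. In $\Lambda=\Z_p[X]/I^d$ put
\[ t_{kl}=\prod_\alpha(1+X_\alpha)^{(u_{kl})_\alpha}-1 . \]
Then $t_{kl}\equiv u_{kl}(X)\pmod{I^2}$. Moreover $t_{kl}$ acts as the difference operator along $u_{kl}$ modulo $p$, so it annihilates $F_k$. Let $\NN$ be the quotient of $\Lambda^s$ by the submodule generated by all $t_{kl}e_k$ and by $I^3(e_1+\dots+e_s)$.

Each $I^h\NN/I^{h+1}\NN$ is a quotient of $\MM_h$. So $\NN$ is generated over $\Z_p$ by $m=\sum_{h<d}\operatorname{rank}\MM_h$ elements. Over $\Q_p$ we can use the coordinates $Y_\alpha=\log(1+X_\alpha)$, in which $t_{kl}$ is a unit times $u_{kl}(Y)$. Hence $\NN\otimes\Q_p\cong(\MM/I^d\MM)\otimes\Q_p$ has dimension $m$, and $\NN$ is free over $\Z_p$.

Consider the element $\Theta(X)(e_1+\dots+e_s)$. In $\NN\otimes\Q_p$ it equals $\Theta(Y)(e_1+\dots+e_s)$, which is zero by \eqref{eq:theta}. It is therefore zero in $\NN$. This means that there is one $\nu\in I^3$ such that, for every $k$, the element $\Theta-\nu$ lies in the ideal of $\Lambda$ generated by the $t_{kl}$. So $\Theta-\nu$ annihilates every $F_k$, and hence $Q/p$. But $\nu Q=0$ and $\Theta Q\ne0$, a contradiction.
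\end{proof}

\begin{proposition}\label{prop:short}
Let $p$ be odd, and suppose \eqref{eq:main} has a solution. Then $Q$ is a linear combination of the $\la_i^2$ in each of the following cases:
\begin{enumerate}
\item $n\le p+2$;
\item $n\le Kp$, where $K$ is a fixed positive integer and $p$ is sufficiently large in terms of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:teich}, $Q/p=\sum_ia_i[\la_i]^2$. After combining terms, we may assume that the $\la_i$ are nonzero and pairwise non-proportional. If $pa_i=0$, then $a_i[\la_i]^2=\beta_i\la_i^2/p$ for some $\beta_i\in\F_p$.

(1) Fix $i$. Choose $u_1,\dots,u_{p+1}\in V$ with $\la_i(u_k)=1$ for all $k$, in such a way that each other $\la_j$ vanishes on some $u_k$. The operator $\Delta_{u_1}\cdots\Delta_{u_{p+1}}$ annihilates $Q$ and the terms with $j\ne i$. By Lemma~\ref{lem:diff} it multiplies $a_i$ by $p$ times a unit. Hence $pa_i=0$ for every $i$.

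(2) Call a line of the projective space of $V^*$ \emph{rich} if it contains at least $p/2$ of the points $\la_i$. Any $3K$ rich lines would contain at least $3Kp/2-\binom{3K}2>Kp$ points. So the number $s$ of rich lines is less than $3K$. Let $\Gamma$ be the set of the $\la_i$ that lie on no rich line.

We claim that $pa_i=0$ whenever $\la_i\in\Gamma$. If not, let $p^j$, $j\ge2$, be the largest order of such an $a_i$, and say it is the order of $a_1$. Put $D=2+(j-1)(p-1)$. For the $k$th rich line choose $u_k\in V$ on which all forms of the line vanish, but $\la_1$ does not. Let $u_{s+1},\dots,u_D$ be arbitrary. Applying $\Delta_{u_1}\cdots\Delta_{u_D}$ and Lemma~\ref{lem:diff}, we find
\[ \sum_{\la_i\in\Gamma}\bigl(p^{j-1}a_i\,\la_i(u_1)\cdots\la_i(u_s)\bigr)\,\la_i(u_{s+1})\cdots\la_i(u_D)=0 . \]
The coefficients in parentheses lie in $\frac1p\Z/\Z\cong\F_p$, and that of $\la_1$ is nonzero. Thus $\Gamma$ is dependent in degree $D-s\ge p+1-3K\ge0.9p$. By Lemma~\ref{lem:rich}, some rich line meets $\Gamma$. This contradiction proves the claim.

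Subtract from $Q$ the terms $\beta_i\la_i^2$ with $\la_i\in\Gamma$, and group the other terms by rich lines. By Lemma~\ref{lem:lift}, what remains of $Q$ is a combination of squares of forms on rich lines. Each such square is a combination of the squares of three of the $\la_i$ on that line.
\end{proof}

We turn to the construction, in which $p=2$ is allowed. Represent each point $P$ and each line $\ell$ of the projective plane over $\F_p$ by integer vectors $\xi_P,\eta_\ell\in\Z^3$. The pair $(P,\ell)$ is a \emph{flag} if $\xi_P\cdot\eta_\ell\equiv0\pmod p$. An \emph{obstruction} is a set $\FF$ of flags, together with integers $b_{P\ell}$ prime to $p$, such that
\begin{gather}
\sum_\ell b_{P\ell}\,\eta_\ell\equiv0\ \text{ for each }P,\qquad \sum_Pb_{P\ell}\,\xi_P\equiv0\ \text{ for each }\ell\pmod p,\label{eq:stress}\\
\sum_{P,\ell}b_{P\ell}\,\xi_P\cdot\eta_\ell\not\equiv0\pmod{p^2}.\label{eq:bock}
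\end{gather}
All sums run over flags in $\FF$. We obtain obstructions from von Staudt's ruler constructions, using binary expansions as Brylawski \cite{Bry} did for matroids.

\begin{lemma}\label{lem:flags}
There is an obstruction with at most $8(\log_2p+3)$ flags.
\end{lemma}

\begin{proof}
Work first over $\Z$, with affine coordinates $(x,y)$. Start from the frame consisting of $(0,0)$, $(1,1)$ and the points at infinity of the two axes. By twelve joins and meets we construct, in order:
\begin{itemize}
\item the lines $x=0$, $y=0$, $x=1$, $y=1$, $y=x$ and the line at infinity;
\item the points $(1,0)$, $(0,1)$ and the point at infinity of $y=x$;
\item the lines $x+y=1$ and $y=x+1$;
\item the point at infinity of $x+y=1$.
\end{itemize}
Given $(c,0)$ and $\epsilon\in\{0,1\}$, four more steps produce the line $x=c$, its intersection with $y=x+\epsilon$, the line of slope $-1$ through that point, and $(2c+\epsilon,0)$. Starting from $(1,0)$, we reach $(p,0)$ after $\lfloor\log_2p\rfloor$ such rounds. Every step joins two points, or meets two lines, that are distinct modulo $p$, and every step involves two flags. Let $\FF_0$ be the set of reductions modulo $p$ of these flags. It has at most $24+8\lfloor\log_2p\rfloor$ elements.

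Suppose the points and lines of $\FF_0$ had lifts to $(\Z/p^2\Z)^3$ that preserve all flags of $\FF_0$. After a change of basis, the lifted frame is the standard one, up to unit factors. Two linear equations that are independent modulo $p$ determine a unimodular vector up to a unit. By induction, each lift is therefore a unit multiple of the integer vector constructed above. But $(0,0,1)$ and $(p,0,1)$ represent the same point modulo $p$ and are not proportional modulo $p^2$. So no such lifts exist.

Writing the lifts as $\xi_P+p\delta_P$ and $\eta_\ell+p\delta'_\ell$, we conclude that the linear system
\[ \delta_P\cdot\eta_\ell+\xi_P\cdot\delta'_\ell=-(\xi_P\cdot\eta_\ell)/p,\qquad(P,\ell)\in\FF_0, \]
has no solution over $\F_p$. Hence some linear combination of the equations has left side zero and right side nonzero. Its nonzero coefficients $b_{P\ell}$ satisfy \eqref{eq:stress} and \eqref{eq:bock}.
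\end{proof}

Fix an obstruction, and let $V=\F_p^3\times\F_p^3$. For $(P,\ell)\in\FF$, let $E_{P\ell}\subseteq V^*$ be spanned by the forms $(x,y)\mapsto\xi_P\cdot x$ and $(x,y)\mapsto\eta_\ell\cdot y$. Let $\la_1,\dots,\la_n$ represent the distinct points of the projective lines $E_{P\ell}$, so that $n\le(p+1)\size\FF$. By \eqref{eq:stress}, the matrix
\[ M=\frac1p\sum_{P,\ell}b_{P\ell}\,\xi_P\,\eta_\ell^{\mathsf T} \]
has integer entries. By \eqref{eq:bock}, $\tr M\not\equiv0\pmod p$. Define $Q(x,y)=x^{\mathsf T}My$ on $V$.

\begin{lemma}\label{lem:key}
With this notation, the following hold.
\begin{enumerate}
\item The map $(\la_1,\dots,\la_n)$ is injective. Its image $C$ has minimum distance at least $4$, and $C^\perp$ has minimum distance at least $3$.
\item Equation \eqref{eq:main} has a solution.
\item $B_Q$ is not a linear combination of the forms $\la_i(v)\la_i(v')$.
\end{enumerate}
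\end{lemma}

\begin{proof}
(1) By \eqref{eq:stress}, every point and every line occurring in $\FF$ belongs to at least three flags of $\FF$. Hence the $\xi_P$ that occur span $\F_p^3$, and so do the $\eta_\ell$. Let $(x,y)\ne0$; by symmetry we may assume $\xi_P\cdot x\ne0$ for some $P$. Each of three lines $E_{P\ell}$ contains $p-1$ further points that do not vanish at $(x,y)$. So the weight is at least $1+3(p-1)\ge4$. The claim about $C^\perp$ holds because the $\la_i$ are pairwise independent.

(2) Lift $x,y$ to $\Z^3$. Let $s_P,t_\ell\in\{0,\dots,p-1\}$ be the residues of $\xi_P\cdot x$ and $\eta_\ell\cdot y$, say $s_P=\xi_P\cdot x+pc_P$ and $t_\ell=\eta_\ell\cdot y+pd_\ell$. Expand the products $s_Pt_\ell$. By \eqref{eq:stress}, the terms involving the carries $c_P$ and $d_\ell$ sum to zero modulo $p^2$. Therefore
\begin{equation}\label{eq:carry}
Q(x,y)/p=\sum_{P,\ell}b_{P\ell}\,s_Pt_\ell/p^2\quad\text{in }\T .
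\end{equation}
Each summand is a real-valued function of the two forms that span $E_{P\ell}$. Every function $F:\F_p^2\to\R$ satisfies the Radon inversion formula
\begin{equation}\label{eq:radon}
pF(v)=\sum_{H}\sum_{h\in H}F(v+h)-\sum_{w\in\F_p^2}F(w),
\end{equation}
where $H$ runs over the $p+1$ one-dimensional subspaces. The term belonging to $H$ depends only on the linear form with kernel $H$. So each summand in \eqref{eq:carry} is a sum of functions of single forms $\la_i$.

(3) For a bilinear form $B$ on $V$, put $\tau(B)=\sum_{k=1}^3B((e_k,0),(0,e_k))$, where $e_1,e_2,e_3$ is the standard basis. Then $\tau(B_Q)=\tr M\ne0$. If $\la(x,y)=\alpha\,\xi_P\cdot x+\beta\,\eta_\ell\cdot y$ with $(P,\ell)$ a flag, then $\tau(\la\otimes\la)=\alpha\beta\,\xi_P\cdot\eta_\ell=0$.
\end{proof}

\section{The Main Theorem}\label{sec:main}
We begin by describing the LU classes. Beyond Clifford operations, a single family of diagonal unitaries suffices.

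\begin{theorem}\label{thm:criterion}
Let $p$ be odd. Two stabilizer states are LU-equivalent if and only if they are LC-equivalent to states $\psi(C,Q)$ and $\psi(C,Q')$ such that, for some $a_1,\dots,a_n\in\T_p$,
\[ (Q'(c)-Q(c))/p=\sum_ia_i[c_i]^2,\qquad c\in C . \]
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:diag} and Lemma~\ref{lem:teich}. For sufficiency, let $U_i$ multiply $\ket u$ by $\exp(2\pi\sqrt{-1}\,a_i[u]^2)$.
\end{proof}

To tell codes apart we need the classical extension theorem.

\begin{theorem}[\cite{MacW}]\label{thm:macw}
Every linear Hamming isometry between two linear codes in $\F_p^m$ is induced by permuting and scaling the coordinates.
\end{theorem}

We apply it to the projective lines spanned by the coordinates of a code over $\F_p^2$, in the manner of Dyshko \cite{Dyshko}.

\begin{theorem}\label{thm:counter}
Let $C$ and $Q$ come from an obstruction, with $V$ identified with $C$ by Lemma~\ref{lem:key}(1). Then $\psi(C,0)$ and $\psi(C,Q)$ are LU-equivalent, but their codes are not isometric. In particular, the states are not LC-equivalent, even after a permutation of the coordinates.
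\end{theorem}

\begin{proof}
The states are related by diagonal unitaries, by Lemma~\ref{lem:key}(2).

Let $L$ be either of the two codes. By Lemma~\ref{lem:key}(1), $L$ has minimum distance at least $3$, and its words of weight $3$ have the form $(0,z)$. Regard $x_i$ and $z_i$ as elements of $L^*$. As $L$ is self-dual, the linear relations among them are given by the functionals $\langle a,\cdot\rangle$ with $a\in L$. It follows that the pairs $x_i,z_i$ span $n$ pairwise disjoint projective lines $S_i$, and that a relation involving only three of these lines involves only the $x_i$.

Call a line contained in $\bigcup_iS_i$ a \emph{transversal} if it is not one of the $S_i$. Its $p+1\ge3$ points lie on different $S_i$, so all of them have the form $x_i$. Conversely, every $x_i$ lies on a transversal, coming from a line $E_{P\ell}$ through $\la_i$.

Suppose $f:L(C,0)\to L(C,Q)$ is an isometry. Use primes for objects attached to $L(C,Q)$. Evaluating a word at all $n(p+1)$ points of $\bigcup_iS_i$ gives a vector whose Hamming weight is $p$ times the weight of the word. By Theorem~\ref{thm:macw}, the dual map $f^*$ takes $\bigcup_iS'_i$ onto $\bigcup_iS_i$. The point $z_j$ lies on the image of some $S_i'$. This image cannot be a transversal, so it is $S_j$. Thus $f^*S_i'=S_{\sigma(i)}$ for a permutation $\sigma$, and $f^*$ takes transversals to transversals. Consequently
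\[ f^*x_i'=\alpha_ix_{\sigma(i)},\qquad f^*z'_i=\beta_ix_{\sigma(i)}+\gamma_iz_{\sigma(i)},\qquad\alpha_i\ne0 . \]
For $c\in C$ we obtain $f(c,0)=(\tilde c,z)$, where $\tilde c_i=\alpha_ic_{\sigma(i)}$ and $z_i=(\beta_i/\alpha_i)\tilde c_i$. The map $c\mapsto\tilde c$ is a bijection of $C$. By Lemma~\ref{lem:normal}(1),
\[ B_Q(\tilde c,c')=\sum_i(\beta_i/\alpha_i)\,\tilde c_i\,c_i'\qquad\text{for all }\tilde c,c'\in C . \]
This contradicts Lemma~\ref{lem:key}(3).
\end{proof}

\begin{theorem}\label{thm:main}
The LU--LC conjecture is false for every prime $p$. More precisely:
\begin{enumerate}
\item there are LU-equivalent stabilizer states of length at most $8(p+1)(\log_2p+3)$ whose codes are not isometric;
\item $N(p)\ge p+3$ for every odd $p$;
\item $N(p)/p\to\infty$ as $p\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:flags} and Theorem~\ref{thm:counter}. For (2) and (3), take LU-equivalent states of length $n$ and apply Proposition~\ref{prop:diag}. If $n\le p+2$, or if $n\le Kp$ and $p$ is large in terms of $K$, Proposition~\ref{prop:short} shows that $Q'-Q$ is a linear combination of the $c_i^2$. By Lemma~\ref{lem:normal}(3), the states are LC-equivalent.
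\end{proof}

\begin{rem}
Our proof of (3) gives no explicit rate. It leaves open where the order of $N(p)/p$ lies between an unbounded function and $\log p$.
\end{rem}

\section{Examples}\label{sec:example}
For small primes there are obstructions with all $b_{P\ell}=1$.

\begin{example}
Let $p=3$, and let $u,v$ run over the eight nonzero vectors in $\{0,\pm1\}^2$. Put $\xi_v=(v_1,v_2,1)$ and $\eta_u=(u_1,u_2,-1)$. The flags are the $24$ pairs with $u\cdot v\equiv1\pmod3$, and they form the M\"obius--Kantor configuration. The three points of an affine line over $\F_3$ sum to zero, so \eqref{eq:stress} holds with all coefficients $1$. The integer $u\cdot v$ equals $1$ for twenty flags and $-2$ for four. Using the symmetry under signed permutations, we find $M=\operatorname{diag}(2,2,-8)$. Its trace $-4$ is prime to $3$, so \eqref{eq:bock} holds.

The code $C$ has dimension $6$ and length $8+8+2\cdot24=64$. Its coordinates are the forms $\xi_v\cdot x$, the forms $\eta_u\cdot y$, and the forms $\xi_v\cdot x\pm\eta_u\cdot y$ for the flags. With
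\[ Q=-x_1y_1-x_2y_2+x_3y_3, \]
the states $\psi(C,0)$ and $\psi(C,Q)$ of $64$ qutrits are LU-equivalent and not LC-equivalent.
\end{example}

\begin{example}
Let $p=2$. Take all $21$ flags of the Fano plane, with vectors in $\{0,1\}^3$ and all coefficients $1$. The matrix $M$ has diagonal entries $3$ and off-diagonal entries $4$. So $Q=x\cdot y$, and the length is $7+7+21=35$. This is the length of one of the examples found by computer in \cite{JCWY}.
\end{example}

\section{Other Alphabets}\label{sec:other}
Let $R$ be a finite commutative Frobenius ring with generating character $\chi$; thus $\ker\chi$ contains no nonzero ideal \cite{Wood}. Stabilizer codes over $R$ are studied in \cite{NK,GLP}. The Weyl operators on $(\C^R)^{\otimes n}$ are $W(x,z)\ket u=\chi(z\cdot u)\ket{u+x}$, and $\psi$ is a stabilizer state if $\size{L(\psi)}=\size R^n$. We allow as Clifford every unitary on $\C^R$ that permutes the Weyl operators up to scalars. Such a unitary induces an additive automorphism of $R^2$, which need not be $R$-linear. Accordingly, an \emph{additive monomial transformation} of $(R^2)^n$ permutes the coordinates and applies an arbitrary additive automorphism in each.

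\begin{theorem}\label{thm:rings}
Let $R$ be a finite commutative Frobenius ring having a residue field $\F_q$ of characteristic $p$. There are LU-equivalent stabilizer states over $R$, of length at most $8(q+1)(\log_2p+3)$, whose codes are $R$-linear and are not related by any additive monomial transformation. In particular, the LU--LC conjecture fails over $R$.
\end{theorem}

\begin{proof}
First let $R=\F_q$ and $\chi(u)=\zeta^{\Tr u}$. Keep the obstruction and the matrix $M$ of Section~\ref{sec:comp}. Take $V=\F_q^3\times\F_q^3$, and let the $\la_i$ represent all $\F_q$-points of the lines $E_{P\ell}$. Parts (1) and (3) of Lemma~\ref{lem:key} hold with the same proofs. The states $\sum_c\ket c$ and $\sum_c\chi(Q(c))\ket c$ have the $\F_q$-linear codes $L(C,0)$ and $L(C,Q)$.

Expand $x$ in a basis of $\F_q$ over $\F_p$, and expand $y$ in the trace-dual basis. If $x^{(r)},y^{(r)}\in\F_p^3$ are the components, then $\Tr Q(x,y)=\sum_rQ(x^{(r)},y^{(r)})$. By \eqref{eq:carry}, $(\Tr Q)/p$ is a sum of functions of the pairs $(\xi_P\cdot x,\eta_\ell\cdot y)$. Formula \eqref{eq:radon} holds with $q$ in place of $p$. Hence the two states are LU-equivalent.

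In both codes, the $i$th entries of the words of weight at most $3$ generate $0\times\F_q$. An additive monomial transformation from $L(C,0)$ onto $L(C,Q)$ must therefore preserve these subgroups. Applying it to the words $(c,0)$, as in the proof of Theorem~\ref{thm:counter}, gives additive maps $\varphi_i:\F_q\to\F_q$ with
\[ B_Q(c,c')=\sum_i\varphi_i(c_i)\,c_i',\qquad c,c'\in C . \]
Replace $c$ by $tc$, divide by $t$, and sum over $t\in\F_q^\times$. The left side becomes $-B_Q(c,c')$. Each $\varphi_i$ becomes $u\mapsto\sum_tt^{-1}\varphi_i(tu)$, which is $\F_q$-linear. This contradicts Lemma~\ref{lem:key}(3).

Now let $R$ be arbitrary, with $R/\mathfrak m=\F_q$. As $R$ is Frobenius, it has a minimal ideal $Rs\cong\F_q$ with annihilator $\mathfrak m$. The character $u\mapsto\chi(us)$ of $\F_q$ is nontrivial, and we choose the generator $s$ so that it equals $\zeta^{\Tr u}$. Embed $\C^{\F_q}$ in $\C^R$ by $\ket u\mapsto\ket{us}$. The two states above remain LU-equivalent. Their codes become the full preimages of $L(C,0)$ and $L(C,Q)$ under the natural map $(Rs\times R)^n\to(\F_q^2)^n$. These preimages are $R$-submodules of order $\size R^n$.

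Each of the new codes projects onto $Rs\times R$ in every coordinate. Its words supported in a single coordinate form $0\times\mathfrak m$ there. So an additive monomial transformation between the new codes would induce one between $L(C,0)$ and $L(C,Q)$, and we have seen that there is none.
\end{proof}

\end{document}
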